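\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}
\def\B{{\rm B}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\F{\mathscr{F}}
\def\Pp{\mathscr{P}_{p}(\R^{m})}
\def\Lloc{\mathscr{L}_{loc}^{1}(\R_{+})}
\def\one{\mathbf{1}}

\begin{document}
\title{\textbf{Existence and a sharp uniqueness criterion for locally monotone McKean-Vlasov SDEs in arbitrary moments}}
\author{Claude}
\date{Autonomous unpublished manuscript}
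\maketitle

\begin{abstract}
We solve McKean-Vlasov equations whose random coefficients are coercive and monotone only on balls, and we determine how fast the monotonicity constant $L(R)$ may grow with the radius $R$ before uniqueness is lost. The answer is a series test that involves $L$ and the tails of the initial value. If the test is passed, then the solution is unique, depends continuously on the initial value and is the limit of a Picard iteration. If it fails, and the tail rate is doubling, then we construct an equation with two solutions. When laws are compared in the $p$-th Wasserstein metric, $p\geq 1$, the exact threshold is $L(R)=O(\log R)$ for initial values in $L^{p}$. It is $\int^{\infty}dR/(RL(R))=\infty$ for initial values in $L^{s}$ with $s>p$.
\end{abstract}

\section{Introduction}\label{se:1}

McKean-Vlasov stochastic differential equations (SDEs) go back to Kac~\cite{Kac} and McKean~\cite{McK} and describe a typical particle in a large system with weak interaction. An ordinary SDE can be solved uniquely under local regularity assumptions, by stopping the solution when it leaves a ball. This is not possible for a McKean-Vlasov SDE, because particles outside the ball act on those inside through the law.

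Let $d,m\in\N$ and let $W$ be a $d$-dimensional Brownian motion on a filtered probability space $(\Omega,\F,(\F_{t})_{t\in\R_{+}},P)$ satisfying the usual conditions. For $p\in[1,\infty)$ we write $\Pp$ for the space of laws on $\R^{m}$ with finite $p$-th moment and $\vartheta_{p}$ for its Wasserstein metric. Given two maps $\B$ and $\Sigma$ on $\R_{+}\times\Omega\times\R^{m}\times\Pp$ with values in $\R^{m}$ and $\R^{m\times d}$, we study
\begin{equation}\label{eq:MV}
dX_{t}=\B_{t}(X_{t},P_{X_{t}})\,dt+\Sigma_{t}(X_{t},P_{X_{t}})\,dW_{t}\quad\text{for $t\in\R_{+}$.}
\end{equation}

This equation is well posed for Lipschitz coefficients~\cite{Szn} and for drifts that are globally one-sided Lipschitz~\cite{Wan,DST}. Our starting point is the strong existence theorem of Kalinin, Meyer-Brandis and Proske~\cite[Section~3.4]{KMP}. It treats $p\geq 2$ and deterministic coefficients, with a global one-sided Lipschitz condition on $\B$ and a global Lipschitz condition on $\Sigma$. For every initial value in $L^{p}$ it gives a unique strong solution with locally bounded $p$-th moments as the limit of a Picard iteration.

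Scheutzow~\cite{Sch} showed that such global conditions cannot simply be replaced by local ones. We therefore ask how fast the monotonicity constant $L(R)$ on the ball of radius $R$ may grow. Suppose that the initial value $\xi$ satisfies $E[|\xi|^{p}e^{\varphi(|\xi|)}]<\infty$ for an increasing unbounded function $\varphi$. The decisive property turns out to be
\begin{equation}\label{eq:test}
\sum_{n=1}^{\infty}\frac{\log R_{n}+\varphi(R_{n+1})}{L(R_{n})}=\infty\quad\text{whenever $1\leq R_{1}<R_{2}<\cdots$ and $R_{n}\uparrow\infty$.}
\end{equation}
Our contributions are the following.
\begin{enumerate}[(1)]
\item \emph{Existence} holds for every $L$, and~\eqref{eq:test} yields \emph{uniqueness, continuous dependence and convergence of the Picard iteration} (Theorem~\ref{th:main}). The coefficients may be random, every $p\geq 1$ is allowed, and neither polynomial bounds nor non-degeneracy are assumed. The Lipschitz constant in the measure variable may grow like a power of $R$.
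\item \emph{The test is necessary.} If~\eqref{eq:test} fails and $\varphi$ is doubling, then some equation that meets all other hypotheses has two solutions (Theorem~\ref{th:sharp}).
\item \emph{Exact thresholds} follow in Corollary~\ref{co:thresholds}. They are $L(R)=O(\log R)$ for $\xi\in L^{p}$, the condition $\int^{\infty}dR/(RL(R))=\infty$ for $\xi\in L^{s}$ with $s>p$, and $\int^{\infty}R^{\alpha-1}L(R)^{-1}\,dR=\infty$ for exponential moments of order $\alpha$.
\end{enumerate}

The hypotheses of~\cite{KMP} correspond to bounded $L$. In that case we also remove the integrability condition under which uniqueness is stated there, see Remark~\ref{re:KMP}.

For unbounded $L$ the closest results are these. Li, Mao, Song, Wu and Yin~\cite{LMSWY} allow $L(R)=O(\log R)$ for coefficients that are globally Lipschitz in the law. Erny~\cite{Ern} and Galeati, Harang and Mayorcas~\cite{GHM} combine local Lipschitz conditions with exponential moments. Hong, Hu and Liu~\cite[Theorem~2.1, (A2$''$)]{HHL} and Liu, Guo, Gao and Yuan~\cite{LGGY} treat locally monotone coefficients for the metric $\vartheta_{2}$ and require, in our notation, that $L=O(\varphi)$. Both works assume polynomial bounds on the coefficients and moments of correspondingly higher order, also when $L(R)=O(\log R)$.

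Condition~\eqref{eq:test} goes beyond $L=O(\varphi)$ in two ways. It admits growth such as $L=\varphi\log\varphi$, and it admits $L=\log R$ with no moment beyond the $p$-th. By~(2), it cannot be weakened further. We are not aware of an earlier criterion of this kind with a matching converse. Hong, Liu and Stannat~\cite{HLS} recently noted the lack of a general locally Lipschitz theory without exponential integrability or a decoupled structure. Their fully local result needs a law-independent diffusion and a drift of the form $\Sigma f$. Results that exploit the noise in this way, or that use integrated, Osgood or Perron-Nagumo conditions~\cite{HSS,HHL,LL}, are of a different nature and are not contained in ours.

Several of our tools are known. Balancing a local constant against an exponential tail appears in Bolley, Ca\~nizo and Carrillo~\cite{BCC} and in the works above. Our exponential Lyapunov condition is of the type used in~\cite{CHJ,LGGY}. Stepping backwards in time through growing radii resembles the proof of T\"acklind-type uniqueness classes for the heat equation~\cite{Gri}, and our counterexample quantifies Scheutzow's phenomenon. The additional step here is to split the difference of two solutions along dyadic shells and to estimate it on each shell in a higher moment. This produces the term $\log R_{n}$ in~\eqref{eq:test}.

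Section~\ref{se:2} fixes the notation and Section~\ref{se:3} states the results. Section~\ref{se:4} contains a moment bound for It\^o processes and a Gronwall-type lemma, from which the results are deduced in Section~\ref{se:5}.

\section{Preliminaries}\label{se:2}

We write $|\cdot|$ for the Euclidean and the Hilbert-Schmidt norm and $A'$ for the transpose of $A$. Monotonicity of functions is meant in the weak sense, and $\Lloc$ is the set of non-negative locally integrable functions on $\R_{+}$. Throughout, we fix
\begin{itemize}
\item two exponents $1\leq p\leq r<\infty$, where $r=p$ is the main case,
\item an increasing function $L:[1,\infty)\to[1,\infty)$, and
\item a continuous, increasing and unbounded function $\varphi:\R_{+}\to\R_{+}$.
\end{itemize}

\subsection{Notions of solutions}

The maps $\B$ and $\Sigma$ are measurable for the product of the progressive $\sigma$-field and the Borel $\sigma$-fields. Conditions on them are imposed for all $(t,\omega)$. We let $\|Z\|_{s}$ be the $L^{s}$-norm of a random vector $Z$ and set $\|\mu\|_{s}:=(\int|x|^{s}\mu(dx))^{1/s}$ for a law $\mu$. A \emph{flow} is a Borel map $\mu:\R_{+}\to\Pp$ for which $\|\mu\|_{r}$ is locally bounded.

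For a Borel map $\mu:\R_{+}\to\Pp$ consider the SDE
\begin{equation}\label{eq:SDE}
dX_{t}=\B_{t}(X_{t},\mu(t))\,dt+\Sigma_{t}(X_{t},\mu(t))\,dW_{t}\quad\text{for $t\in\R_{+}$.}
\end{equation}
A \emph{solution} is an adapted continuous process along which $|\B|+|\Sigma|^{2}$ is a.s.~locally integrable and which satisfies~\eqref{eq:SDE} in integral form. It solves~\eqref{eq:MV} if $\mu(t)$ is the law $P_{X_{t}}$ for all $t$. It is \emph{strong} if it is adapted to the usual augmentation of the filtration generated by $X_{0}$ and $W$.

We use Krylov's theorem in the form of~\cite[Theorem~3.1.1]{LR}. Let $b_{t}(x)$ and $\sigma_{t}(x)$ be progressively measurable and continuous in $x$. Suppose that there are progressively measurable processes $K(R)$, $R\geq 1$, with locally integrable paths such that $2x'b(x)+|\sigma(x)|^{2}\leq K(1)(1+|x|^{2})$ for all $x$ and
\[
|b(x)|+|\sigma(x)|^{2}\leq K(R),\qquad 2(x-y)'(b(x)-b(y))+|\sigma(x)-\sigma(y)|^{2}\leq K(R)|x-y|^{2}
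\]
for $|x|\vee|y|\leq R$. Then the SDE with coefficients $(b,\sigma)$ has a unique solution for each $\F_{0}$-measurable initial value.

\subsection{Processes with prescribed tails}

For a continuous process $X$ let $X_{T}^{*}:=\sup_{t\in[0,T]}|X_{t}|$.

\begin{Definition}
The process $X$ has \emph{tails of order $\varphi$} if for each $T>0$ there are $c\in(0,1]$ and $K\geq 1$ such that
\begin{equation}\label{eq:tails}
\sup_{R\geq 1}R^{r}P(X_{T}^{*}\geq R)\leq K\quad\text{and}\quad E\big[(X_{T}^{*})^{p}e^{c\varphi(X_{T}^{*})}\big]\leq K.
\end{equation}
\end{Definition}

\section{Main results}\label{se:3}

\subsection{A comparison estimate and pathwise uniqueness}

We begin with a \emph{local monotonicity condition}.
\begin{enumerate}[label=(C.\arabic*),ref=C.\arabic*]
\item\label{C1} There are $q\in[p\vee 2,\infty)$ and $a\geq 0$, and for each $n\in\N$ there is $\eta_{n}\in\Lloc$, such that
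\[
(x-y)'\big(\B(x,\mu)-\B(y,\nu)\big)+\frac{q-1}{2}|\Sigma(x,\mu)-\Sigma(y,\nu)|^{2}\leq\eta_{n}L(R)\big(|x-y|^{2}+R^{2a}\vartheta_{p}(\mu,\nu)^{2}\big)
\]
whenever $R\geq 1$, $|x|\vee|y|\leq R$ and $\|\mu\|_{r}\vee\|\nu\|_{r}\leq n$. Moreover, either
\[
\delta:=\frac{1}{2}\Big(\frac{r}{p}-\frac{r}{q}-a\Big)
\]
is positive, or $(q,a)=(p,0)$, in which case $\delta=0$.
\end{enumerate}
If the drift term and the diffusion term satisfy this bound separately, then $q$ may be taken arbitrarily large, and $\delta>0$ can be achieved for every $a<r/p$.

For $\eta\in\Lloc$, $R\geq 1$ and a bounded measurable function $\theta\geq 0$ on $[0,T]$ we put
\begin{equation}\label{eq:G}
G_{R}\theta(t):=\sup_{\rho\in[1,R]}\rho^{-\delta}I_{\rho}\theta(t),\qquad I_{\rho}\theta(t):=\bigg(\int_{0}^{t}2L(\rho)\eta(s)e^{2L(\rho)\int_{s}^{t}\eta(u)\,du}\theta(s)^{2}\,ds\bigg)^{\frac{1}{2}}.
\end{equation}
Then $G_{R}\theta(t)$ is increasing in $t$, $\theta$ and $\eta$ and subadditive in $\theta$. For fixed $R$, $T$ and $\eta$ it is at most a constant times $(\int_{0}^{T}\eta\theta^{2}\,ds)^{1/2}$.

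\begin{Proposition}\label{pr:comparison}
Let~\eqref{C1} hold. Let $X$ and $\tilde{X}$ solve~\eqref{eq:SDE} for flows $\mu$ and $\tilde{\mu}$ with $\|\mu\|_{r}\vee\|\tilde{\mu}\|_{r}\leq n$ on $[0,T]$, and let both satisfy~\eqref{eq:tails}. Put $Y:=X-\tilde{X}$, $\theta:=\vartheta_{p}(\mu,\tilde{\mu})$ and $\eta:=\eta_{n}$. Then
\begin{equation}\label{eq:comparison}
\|Y_{t}\|_{p}\leq 2Re^{L(R)\int_{0}^{t}\eta(s)\,ds}\|Y_{0}\|_{p}+CG_{R}\theta(t)+Ce^{-\frac{c}{p}\varphi(R)}
\end{equation}
for all $t\in[0,T]$ and $R\geq 1$, where $C$ depends only on $p$, $q$, $r$, $a$ and $K$.
\end{Proposition}

This estimate can be closed under the following \emph{series test}, which is equivalent to~\eqref{eq:test} whenever $\delta>0$.
\begin{enumerate}[label=(C.\arabic*),ref=C.\arabic*,start=2]
\item\label{C2} Every strictly increasing unbounded sequence $(R_{n})_{n\in\N}$ in $[1,\infty)$ satisfies
\[
\sum_{n=1}^{\infty}\frac{\delta\log R_{n}+\varphi(R_{n+1})}{L(R_{n})}=\infty.
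\]
\end{enumerate}

\begin{Lemma}\label{le:test}
The following two assertions hold:
\begin{enumerate}[(i)]
\item The condition $\int_{1}^{\infty}L^{-1}\,d\varphi=\infty$ implies~\eqref{C2}, where $L^{-1}=1/L$. The two are equivalent if $\delta=0$ or $\log R=O(\varphi(R))$.
\item Let $\delta>0$. If $L(R)=O(\log R)$, then~\eqref{C2} holds for every $\varphi$. Otherwise, it fails for some $\varphi$ for which $\varphi(2R)-\varphi(R)$ is bounded.
\end{enumerate}
\end{Lemma}

\begin{Corollary}\label{co:uniqueness}
Let~\eqref{C1} and~\eqref{C2} hold. Then two solutions to~\eqref{eq:MV} with the same initial value are indistinguishable if they have locally bounded $r$-th moments and tails of order $\varphi$.
\end{Corollary}

\subsection{Moment growth and tail bounds}

Next we impose continuity, coercivity and a condition that propagates the tails.
\begin{enumerate}[label=(D.\arabic*),ref=D.\arabic*]
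\item\label{D1} $\B$ and $\Sigma$ are continuous in $x$. For each $n\in\N$ there is a progressively measurable process $\kappa^{(n)}$ with locally integrable paths such that $|\B(x,\mu)|+|\Sigma(x,\mu)|^{2}\leq\kappa^{(n)}$ for $|x|\vee\|\mu\|_{r}\leq n$.
\item\label{D2} There are $\hat{q}\in[r\vee 2,\infty)$ with $\hat{q}>p$ and $\upsilon\in\Lloc$ such that, for all $x$ and $\mu$,
\[
x'\B(x,\mu)+\frac{\hat{q}-1}{2}|\Sigma(x,\mu)|^{2}\leq\upsilon\big(1+|x|^{2}+\|\mu\|_{p}^{2}\big).
\]
\item\label{D3} One of the following holds:
\begin{enumerate}[(a)]
\item $\varphi(2R)-\varphi(R)$ is bounded. In this case we set $U:=\varphi(|\cdot|)$.
\item There is $U\in C^{2}(\R^{m})$ with $U\geq\varphi(|\cdot|)$, and for each $n\in\N$ there is $\upsilon_{n}\in\Lloc$, such that at all $(x,\mu)$ with $\|\mu\|_{r}\leq n$ we have
\[
\B'\nabla U+\frac{1}{2}\mathrm{tr}(\Sigma'D^{2}U\,\Sigma)+\frac{1}{2}|\Sigma'\nabla U|^{2}\leq\upsilon_{n}(1+U).
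\]
\end{enumerate}
\end{enumerate}
Case~(a) covers all polynomial moments and places no restriction on the coefficients. For an $\F_{0}$-measurable random vector $\xi$ we write
\[
[\xi]:=E\big[|\xi|^{r}+(1\vee|\xi|)^{p}e^{U(\xi)}\big],\quad\text{and we set}\quad\Upsilon(t):=\int_{0}^{t}\upsilon(s)\,ds.
\]

\begin{Lemma}\label{le:growth}
Let~\eqref{D2} and~\eqref{D3} hold. Let $X$ solve~\eqref{eq:SDE}, where $\|\mu\|_{p}$ is locally bounded and $[X_{0}]\leq K_{0}<\infty$.
\begin{enumerate}[(i)]
\item If $A\geq 1+2\|X_{0}\|_{r}^{2}$ and $1+\|\mu\|_{r}^{2}\leq Ae^{6\Upsilon}$ on $[0,T]$, then $1+\|X\|_{r}^{2}\leq Ae^{6\Upsilon}$ on $[0,T]$. If $\mu=P_{X}$, then
\begin{equation}\label{eq:growth}
1+\|X_{t}\|_{r}^{2}\leq\big(1+2\|X_{0}\|_{r}^{2}\big)e^{6\Upsilon(t)}\quad\text{for all $t\in\R_{+}$.}
\end{equation}
\item If $\|\mu\|_{r}\leq n$ on $[0,T]$, then~\eqref{eq:tails} holds with constants that depend on $\mu$ and $X_{0}$ only through $n$ and $K_{0}$.
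\end{enumerate}
\end{Lemma}

For globally monotone deterministic coefficients, local boundedness of the moments need not be assumed.

\begin{Proposition}\label{pr:automatic}
Let $\B$ and $\Sigma$ be deterministic and let $\eta\in\Lloc$ satisfy
\[
(x-y)'\big(\B(x,\mu)-\B(y,\mu)\big)\leq\eta|x-y|^{2}\quad\text{and}\quad|\Sigma(x,\mu)-\Sigma(y,\mu)|^{2}\leq\eta|x-y|^{2}
\]
for all $x$, $y$ and $\mu$. Then every solution to~\eqref{eq:MV} has locally bounded $p$-th moments.
\end{Proposition}

\subsection{Unique strong solutions}

Under~\eqref{C1},~\eqref{D1} and~\eqref{D2}, Krylov's theorem gives a unique solution $X^{\xi,\mu}$ to~\eqref{eq:SDE} for every flow $\mu$ and every initial value $\xi$. We can now state the main result.

\begin{Theorem}\label{th:main}
Let~\eqref{C1} and~\eqref{D1}--\eqref{D3} hold and let $[\xi]<\infty$.
\begin{enumerate}[(i)]
\item There is a solution $X^{\xi}$ to~\eqref{eq:MV} with $X_{0}^{\xi}=\xi$ that satisfies~\eqref{eq:growth} and has tails of order $\varphi$. It is strong if $\B$ and $\Sigma$ are deterministic.
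\end{enumerate}
Assume in addition that~\eqref{C2} holds, and let $T>0$.
\begin{enumerate}[(i),start=2]
\item $X^{\xi}$ is the only solution with initial value $\xi$ and locally bounded $p$-th moments. If $\xi_{j}\to\xi$ in $L^{p}$ and $\sup_{j}[\xi_{j}]<\infty$, then $\sup_{t\in[0,T]}\|X_{t}^{\xi_{j}}-X_{t}^{\xi}\|_{p}\to 0$.
\item For every flow $\mu_{0}$ the Picard iterates $\mu_{j}:=P_{X^{\xi,\mu_{j-1}}}$ satisfy
\[
\Delta_{j}(T):=\sup_{t\in[0,T]}\vartheta_{p}\big(\mu_{j}(t),P_{X_{t}^{\xi}}\big)\to 0\quad\text{as $j\uparrow\infty$.}
\]
\item If $\delta>0$, $L(R)=O(\log R)$ and $\log R=O(\varphi(R))$, then there are $C,\gamma>0$ such that $\Delta_{j}(T)\leq C^{j}(j!)^{-\gamma}$ for all $j\in\N$. If $L$ is bounded, then this holds with $\gamma=1/2$ for any $\delta$ and $\varphi$.
\end{enumerate}
\end{Theorem}

\subsection{Necessity of the series test and exact thresholds}

We call $\varphi$ \emph{doubling} if $\varphi(2R)/(1+\varphi(R))$ is bounded.

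\begin{Theorem}\label{th:sharp}
Let $r=p$, let $\varphi$ be doubling and suppose that~\eqref{eq:test} fails. Then there is a map $b:\R^{m}\times\Pp\to\R^{m}$ with $x'b(x,\mu)\leq 0$ and
\begin{equation}\label{eq:local Lipschitz}
|b(x,\mu)-b(y,\nu)|\leq 2L(R)|x-y|+\vartheta_{p}(\mu,\nu)\quad\text{for $R\geq 1\vee|x|\vee|y|$}
\end{equation}
such that the following holds. The pair $(\B,\Sigma)=(b,0)$ satisfies~\eqref{C1} with $a=0$ and every $q$, as well as~\eqref{D1}--\eqref{D3}. On a suitable probability space there is an initial value $\xi$ with $[\xi]<\infty$ from which two strong solutions start. Both are bounded by $|\xi|$, and their laws differ at every positive time.
\end{Theorem}

\begin{Corollary}\label{co:thresholds}
Let~\eqref{C1},~\eqref{D1} and~\eqref{D2} hold and let $\|\xi\|_{r}<\infty$. In each of the following cases,~\eqref{eq:MV} has a unique solution with initial value $\xi$ and locally bounded $p$-th moments, and the Picard iteration converges:
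\begin{enumerate}[(a)]
\item $\delta>0$ and $L(R)=O(\log R)$.
\item $\|\xi\|_{s}<\infty$ for some $s>p$, and $\int_{1}^{\infty}(RL(R))^{-1}\,dR=\infty$.
\item For some $\alpha\in(0,2]$, $\varepsilon>0$ and $\chi_{n}\in\Lloc$ we have $E[\exp(\varepsilon|\xi|^{\alpha})]<\infty$ and $|\Sigma(x,\mu)|^{2}\leq\chi_{n}(1+|x|^{2})^{1-\alpha/2}$ whenever $\|\mu\|_{r}\leq n$, and $\int_{1}^{\infty}R^{\alpha-1}L(R)^{-1}\,dR=\infty$.
\end{enumerate}
Conversely, let $r=p$ and let $L$ violate the condition imposed on it in one of these cases. Then some equation and initial value satisfy all other hypotheses of that case and admit two such solutions.
\end{Corollary}

These converses concern the class of all equations with a given $L$. A particular equation may be well posed although the test fails. In the borderline case $\delta=0$ they show that~\eqref{C2} is necessary only when $\log R=O(\varphi(R))$.

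\begin{Remark}\label{re:KMP}
Consider the strong existence theorem of~\cite{KMP} on $\Pp$, with a distance of laws dominated by $\vartheta_{p}$. After a change of the coefficients on a null set of times, its Lipschitz, continuity and boundedness hypotheses imply~\eqref{C1},~\eqref{D1} and~\eqref{D2} with $L=1$, $r=p$, $a=0$ and any $q=\hat{q}>p$. For~\eqref{D2} one compares $(x,\mu)$ with the origin and the Dirac measure there.

So case~(a) applies, and by Proposition~\ref{pr:automatic} uniqueness holds among all solutions. The factor $(j!)^{-1/p}$ in the error estimate of~\cite{KMP} becomes $(j!)^{-1/2}$, although we do not track the explicit constants given there.
\end{Remark}

\begin{Example}
Let $m=d=2$ and $r=p$, let $J$ be the rotation by $\pi/2$ and put $\ell(\rho):=\log(e+\rho^{2})$. With the sine taken coordinatewise in the drift, define
\[
\B(x,\mu):=\psi(|x|)Jx+(1+|x|^{2})^{\frac{1}{4}}\int\sin(y)\,\mu(dy),\qquad\Sigma(x,\mu):=\big(|x|\sin(\ell(|x|)^{\frac{3}{2}})+\|\mu\|_{p}\big)\mathrm{Id}.
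\]
For $|y|\leq|x|\leq R$ and $\psi\in C^{1}(\R_{+})$ we have
\[
(x-y)'\big(\psi(|x|)Jx-\psi(|y|)Jy\big)=\big(\psi(|x|)-\psi(|y|)\big)(x-y)'Jy\leq|x-y|^{2}\sup_{\rho\leq R}\rho|\dot{\psi}(\rho)|.
\]
If $\psi=\ell^{2}$, then~\eqref{C1} holds with $L(R)=1+\log R$, $a=1/2$ and $q>2p$. Hence every $\xi\in L^{p}$ gives a unique strong solution with locally bounded $p$-th moments. If $\psi=\ell^{2}\log\ell$, then $L(R)$ is of order $\log R\,\log\log R$, and the same is true for $\xi\in L^{s}$ with $s>p$.
\end{Example}

\section{Moment estimates for random It\^o processes and a Gronwall-type lemma}\label{se:4}

\subsection{A conditional moment bound}

Let $Y$ be an $\R^{m}$-valued It\^o process with drift $\hat{\B}$ and diffusion $\hat{\Sigma}$. No integrability of $Y_{0}$ is needed in the next lemma.

\begin{Lemma}\label{le:Ito}
Let $q\geq 2$, $\alpha,\beta\in\Lloc$ and let $\tau$ be a stopping time such that $Y'\hat{\B}+\frac{q-1}{2}|\hat{\Sigma}|^{2}\leq\alpha|Y|^{2}+\beta$ on $[0,\tau)$. Then, for all $t\in\R_{+}$,
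\[
E\big[|Y_{t\wedge\tau}|^{q}\,\big|\,\F_{0}\big]^{\frac{2}{q}}\leq e^{2\int_{0}^{t}\alpha(u)\,du}|Y_{0}|^{2}+\int_{0}^{t}2\beta(s)e^{2\int_{s}^{t}\alpha(u)\,du}\,ds\quad\text{a.s.}
\]
\end{Lemma}

\begin{proof}
The stopped process satisfies the hypothesis at all times, so we may take $\tau=\infty$. For $\varepsilon>0$ let $y$ solve $\dot{y}=2\alpha y+2\beta$ with $y_{0}=|Y_{0}|^{2}+\varepsilon$, and put $N:=|Y|^{q}y^{-q/2}$. By It\^o's formula, the drift of $|Y|^{q}$ is at most $q|Y|^{q-2}(\alpha|Y|^{2}+\beta)$. So, by Young's inequality, the drift of $N$ is at most
\[
\frac{q\beta}{y}\big(N^{1-\frac{2}{q}}-N\big)\leq\frac{2\beta}{y}(1-N).
\]
Let $g_{t}:=\exp(\int_{0}^{t}2\beta(s)y_{s}^{-1}\,ds)$. This variable is $\F_{0}$-measurable, and it is bounded because $y\geq\varepsilon$. The local supermartingale $g(N-1)$ starts in $[-1,0]$ and is bounded below on compact intervals, so it is a supermartingale. Thus $E[N_{t}|\F_{0}]\leq 1$, and we let $\varepsilon\downarrow 0$.
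\end{proof}

\subsection{A Gronwall-type lemma with infinitely many scales}

\begin{Lemma}\label{le:Gronwall}
Let~\eqref{C2} hold, $T,c,C>0$ and $\eta\in\Lloc$. Let $\theta_{1}\geq\theta_{2}\geq\cdots$ be increasing functions from $[0,T]$ to $\R_{+}$ such that
\[
\theta_{j+1}(t)\leq CG_{R}\theta_{j}(t)+Ce^{-c\varphi(R)}+\varepsilon_{j}(R)
\]
for all $t\in[0,T]$, $R\geq 1$ and $j\in\N$, where $\lim_{j}\varepsilon_{j}(R)=0$ for each $R$. Then $\lim_{j}\theta_{j}(T)=0$.
\end{Lemma}

\begin{proof}
By the properties listed after~\eqref{eq:G} and dominated convergence, the increasing function $\theta:=\lim_{j}\theta_{j}$ satisfies
\begin{equation}\label{eq:closed}
\theta(t)\leq CG_{R}\theta(t)+Ce^{-c\varphi(R)}\quad\text{for all $t\in[0,T]$ and $R\geq 1$.}
\end{equation}
After replacing $\eta$ by $\eta+1$ and taking $\int_{0}^{t}\eta(s)\,ds$ as the new time variable, we may assume that $\eta=1$. We also enlarge $C$ so that $C\geq 1$ and $\theta(T)\leq 2Ce^{-c\varphi(1)}$. Where $\theta(t)>0$ we put
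\[
v(t):=c^{-1}\log\big(2C/\theta(t)\big)\geq\varphi(1).
\]

\emph{Step 1.} We show that there is $C_{1}$ with the following property. If $\theta(t)>0$, then there are $s\in[0,t)$ and $\rho\geq 1$ such that $\theta(s)>0$,
\begin{equation}\label{eq:step}
\varphi(\rho)\leq v(t)\quad\text{and}\quad 1+\delta\log\rho+v(s)-v(t)\leq C_{1}L(\rho)(t-s).
\end{equation}
Choose $R\geq 1$ with $\varphi(R)=v(t)$. Then the last term in~\eqref{eq:closed} equals $\theta(t)/2$. So there is $\rho\in[1,R]$ such that, with $\lambda:=2L(\rho)$,
\[
\rho^{2\delta}\theta(t)^{2}\leq 9C^{2}\int_{0}^{t}\lambda e^{\lambda(t-s)}\theta(s)^{2}\,ds.
\]
Define $\varepsilon>0$ by $9C^{2}(e^{\varepsilon}-1)=1/2$. As $\theta$ is increasing, the times $s$ with $\lambda(t-s)\leq\varepsilon$ contribute at most $\theta(t)^{2}/2$ to the right-hand side. Since $\int_{0}^{t}\lambda e^{-\lambda(t-s)}\,ds<1$, there must be some $s\geq 0$ with
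\[
\lambda(t-s)>\varepsilon\quad\text{and}\quad\rho^{2\delta}\theta(t)^{2}\leq 18C^{2}e^{2\lambda(t-s)}\theta(s)^{2}.
\]
Hence $\theta(s)>0$ and $\delta\log\rho+c(v(s)-v(t))\leq\lambda(t-s)+\log(5C)$. Both terms on the left are non-negative, and $1<\lambda(t-s)/\varepsilon$. This gives~\eqref{eq:step} with $C_{1}$ depending only on $c$ and $C$.

\emph{Step 2.} Suppose that $\theta(T)>0$. Iterating Step~1 yields times $T=t_{1}>t_{2}>\cdots\geq 0$ and radii $\rho_{n}\geq 1$ such that $v_{n}:=v(t_{n})$ is increasing, $\varphi(\rho_{n})\leq v_{n}$ and
\begin{equation}\label{eq:sum}
\sum_{n=1}^{\infty}\frac{1+\delta\log\rho_{n}+v_{n+1}-v_{n}}{L(\rho_{n})}\leq C_{1}T.
\end{equation}
In particular, $L(\rho_{n})\to\infty$. Let $n_{1}:=1$ and let $n_{k+1}$ be the first $n>n_{k}$ with $L(\rho_{n})\geq 2L(\rho_{n_{k}})$. Put $R_{k}:=\rho_{n_{k}}$ and $u_{k}:=v_{n_{k}}$. The sequence $(R_{k})$ is strictly increasing and unbounded. As $L(\rho_{n})<2L(R_{k})$ for $n_{k}\leq n<n_{k+1}$, we obtain from~\eqref{eq:sum} that
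\[
\sum_{k=1}^{\infty}\frac{\delta\log R_{k}+u_{k+1}-u_{k}}{L(R_{k})}\leq 2C_{1}T.
\]
Moreover, $\sum_{k\geq i}1/L(R_{k})\leq 2/L(R_{i})$ and $\varphi(R_{k+1})\leq u_{1}+\sum_{i\leq k}(u_{i+1}-u_{i})$. Therefore
\[
\sum_{k=1}^{\infty}\frac{\varphi(R_{k+1})}{L(R_{k})}\leq\frac{2u_{1}}{L(R_{1})}+2\sum_{i=1}^{\infty}\frac{u_{i+1}-u_{i}}{L(R_{i})}<\infty.
\]
The last two displays contradict~\eqref{C2}.
\end{proof}

\section{Proofs of the main results}\label{se:5}

In this section the constant $C$ may change from line to line.

\subsection{Proofs of the comparison estimate and uniqueness}

\begin{proof}[Proof of Proposition~\ref{pr:comparison}]
Put $Z:=X_{T}^{*}\vee\tilde{X}_{T}^{*}$ and $\Lambda:=\exp(L(R)\int_{0}^{t}\eta(s)\,ds)$. For $\rho\in[1,R]$ let $\tau_{\rho}:=T\wedge\inf\{s:|X_{s}|\vee|\tilde{X}_{s}|\geq\rho\}$. By~\eqref{C1}, Lemma~\ref{le:Ito} applies with $\alpha=\eta L(\rho)$ and $\beta=\eta L(\rho)\rho^{2a}\theta^{2}$. It gives
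\[
E\big[|Y_{t\wedge\tau_{\rho}}|^{q}\,\big|\,\F_{0}\big]^{\frac{1}{q}}\leq\Lambda|Y_{0}|+\rho^{a}I_{\rho}\theta(t).
\]
On any event $A\subset\{Z<\rho\}$ we have $Y_{t}=Y_{t\wedge\tau_{\rho}}$. The conditional H\"older inequality, followed by those of Minkowski and Jensen, yields
\begin{equation}\label{eq:shell}
\|Y_{t}\one_{A}\|_{p}\leq\Big\|P(A|\F_{0})^{\frac{1}{p}-\frac{1}{q}}\big(\Lambda|Y_{0}|+\rho^{a}I_{\rho}\theta(t)\big)\Big\|_{p}\leq\Lambda\|Y_{0}\|_{p}+P(A)^{\frac{1}{p}-\frac{1}{q}}\rho^{a}I_{\rho}\theta(t).
\end{equation}
We claim that $\|Y_{t}\one_{\{Z<R\}}\|_{p}$ is bounded by the first two terms in~\eqref{eq:comparison}. If $(q,a)=(p,0)$, then this is~\eqref{eq:shell} with $\rho=R$ and $A=\{Z<R\}$.

If $\delta>0$, let $k_{0}:=\lceil\log_{2}R\rceil$ and $\rho_{k}:=2^{k}\wedge R$. The sets $A_{0}:=\{Z<1\}$ and $A_{k}:=\{2^{k-1}\leq Z<\rho_{k}\}$, $1\leq k\leq k_{0}$, partition $\{Z<R\}$. By~\eqref{eq:tails} we have $P(A_{k})\leq 2^{r+1}K2^{-kr}$, and so
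\[
P(A_{k})^{\frac{1}{p}-\frac{1}{q}}\rho_{k}^{a}\leq C2^{-2k\delta}\leq C2^{-k\delta}\rho_{k}^{-\delta}.
\]
Summing~\eqref{eq:shell} over these $k_{0}+1\leq 2R$ sets proves the claim.

Finally, $|Y_{t}|\leq 2Z$ and $E[Z^{p}e^{c\varphi(Z)}]\leq 2K$ give $\|Y_{t}\one_{\{Z\geq R\}}\|_{p}\leq 2(2K)^{1/p}e^{-c\varphi(R)/p}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:test}]
(i) Sufficiency follows from $\int_{R_{n}}^{R_{n+1}}L^{-1}\,d\varphi\leq\varphi(R_{n+1})/L(R_{n})$. For the converse choose $R_{n}$ with $\varphi(R_{n})=2^{n}$ for large $n$. Under either additional hypothesis, the $n$-th term in~\eqref{C2} is then at most $C2^{n-1}/L(R_{n})\leq C\int_{R_{n-1}}^{R_{n}}L^{-1}\,d\varphi$.

(ii) If $L(R)=O(\log R)$, then the terms of the series do not tend to zero. Otherwise, there are $R_{n}\geq e^{n}$ with $R_{n+1}\geq 2R_{n}$ and $L(R_{n})\geq n^{2}\log R_{n}$. Let $\varphi$ interpolate $\varphi(0)=0$ and $\varphi(R_{n})=n$ linearly. Then $\varphi(2R)-\varphi(R)\leq 2$, and the $n$-th term is at most $(\delta+2)/n^{2}$.
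\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:uniqueness}]
For two such solutions let $\theta(t):=\sup_{s\leq t}\|X_{s}-\tilde{X}_{s}\|_{p}$. This function dominates $\vartheta_{p}(P_{X},P_{\tilde{X}})$. By Proposition~\ref{pr:comparison}, Lemma~\ref{le:Gronwall} applies to the constant sequence $\theta_{j}=\theta$ on every interval $[0,T]$. Hence $\theta=0$, and the claim follows from path continuity.
\end{proof}

\subsection{Proofs of the moment growth and tail bounds}

\begin{proof}[Proof of Lemma~\ref{le:growth}]
By~\eqref{D2} and Lemma~\ref{le:Ito}, every stopping time $\tau$ satisfies
\begin{equation}\label{eq:conditional}
E\big[|X_{t\wedge\tau}|^{\hat{q}}\,\big|\,\F_{0}\big]^{\frac{2}{\hat{q}}}\leq e^{2\Upsilon(t)}\bigg(|X_{0}|^{2}+2\int_{0}^{t}\upsilon e^{-2\Upsilon}\big(1+\|\mu\|_{p}^{2}\big)\,ds\bigg).
\end{equation}

(i) Take $\tau=\infty$. As $r\leq\hat{q}$, the inequalities of Jensen and Minkowski give
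\[
e^{-2\Upsilon(t)}\big(1+\|X_{t}\|_{r}^{2}\big)\leq 1+2\|X_{0}\|_{r}^{2}+4\int_{0}^{t}\upsilon e^{-2\Upsilon}\big(1+\|\mu\|_{p}^{2}\big)\,ds.
\]
Under the first hypothesis the right-hand side is at most $Ae^{4\Upsilon(t)}$. If $\mu=P_{X}$, then the estimate shows that $\|X\|_{r}$ is locally bounded, and Gronwall's inequality yields~\eqref{eq:growth}.

(ii) Let $\zeta:=1\vee|X_{0}|$. Stopping in~\eqref{eq:conditional} when $|X|$ first is at least an $\F_{0}$-measurable level $R>0$, we get
\[
P(X_{T}^{*}\geq R\,|\,\F_{0})\leq 1\wedge(C\zeta/R)^{\hat{q}}\leq(C\zeta/R)^{r}.
\]
Constant levels give the first bound in~\eqref{eq:tails}. Now fix $s\in(p,\hat{q})$ and put $H:=1\vee(X_{T}^{*}/\zeta)$. The levels $R=u\zeta$, $u\geq 1$, give $E[H^{s}|\F_{0}]\leq C$.

In case~(a) of~\eqref{D3} we have $\varphi(X_{T}^{*})\leq U(X_{0})+k(1+\log H)$ for a constant $k$. If $c\leq 1$ and $ck\leq s-p$, then $(X_{T}^{*})^{p}e^{c\varphi(X_{T}^{*})}\leq C\zeta^{p}e^{U(X_{0})}H^{s}$, and the second bound follows.

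In case~(b) let $k(t):=\exp(-\int_{0}^{t}\upsilon_{n}(u)\,du)\leq 1$ and $V:=\exp(k(1+U(X)))$. By It\^o's formula, $V/V_{0}$ is a positive local supermartingale on $[0,T]$. So $P(V_{T}^{*}\geq uV_{0}\,|\,\F_{0})\leq 1/u$, and hence $E[(V_{T}^{*})^{1/2}|\F_{0}]\leq 2V_{0}^{1/2}$. Further, $\exp(k(T)\varphi(X_{T}^{*}))\leq V_{T}^{*}$. For $c:=k(T)(1-p/s)/2$, H\"older's inequality gives
\[
E\big[(X_{T}^{*})^{p}e^{c\varphi(X_{T}^{*})}\,\big|\,\F_{0}\big]\leq\zeta^{p}E[H^{s}|\F_{0}]^{\frac{p}{s}}\big(2V_{0}^{\frac{1}{2}}\big)^{1-\frac{p}{s}}\leq C\zeta^{p}e^{U(X_{0})}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:automatic}]
Let $X$ be a solution and $\mu:=P_{X}$. The deterministic function $\sigma_{0}(t):=|\Sigma_{t}(0,\mu(t))|$ is at most $|\Sigma_{t}(X_{t},\mu(t))|+\eta(t)^{1/2}|X_{t}|$. Evaluating this along one typical path shows that $\sigma_{0}^{2}\in\Lloc$.

On the product space let $(\tilde{X},\tilde{W})$ be an independent copy of $(X,W)$. Given $T$, choose $N$ such that $\tau:=\inf\{t:|\tilde{X}_{t}|\geq N\}$ satisfies $P(\tau>T)\geq 1/2$. The difference $Y:=X-\tilde{X}$ is an It\^o process driven by $(W,\tilde{W})$. Both copies have the law $\mu(t)$ at time $t$, so on $[0,\tau)$ we have $Y'\hat{\B}\leq\eta|Y|^{2}$ and
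\[
|\hat{\Sigma}|^{2}=|\Sigma(X,\mu)|^{2}+|\Sigma(\tilde{X},\mu)|^{2}\leq 3\eta|Y|^{2}+5(\sigma_{0}^{2}+\eta N^{2}).
\]
As $Y_{0}\in L^{p}$, Lemma~\ref{le:Ito} with $q=p\vee 2$ shows that $\|Y_{t\wedge\tau}\|_{p}$ is bounded on $[0,T]$. By independence, $2^{-1/p}\|X_{t}\|_{p}\leq\|X_{t}\one_{\{\tau>T\}}\|_{p}\leq N+\|Y_{t\wedge\tau}\|_{p}$ for $t\leq T$.
\end{proof}

\subsection{Proofs for unique strong solutions}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) We use the standard compactness argument. Let $M$ be the set of flows with $1+\|\mu\|_{r}^{2}\leq(1+2\|\xi\|_{r}^{2})e^{6\Upsilon}$, and let $\Psi(\mu):=P_{X^{\xi,\mu}}$. By Lemma~\ref{le:growth}, $\Psi(M)\subset M$, and for $T\in\N$ all $X^{\xi,\mu}$ with $\mu\in M$ satisfy~\eqref{eq:tails} with common constants $c_{T}$ and $K_{T}$. We first check that
\[
w_{T}(h):=\sup\big\{E\big[2\wedge|X_{t}^{\xi,\mu}-X_{s}^{\xi,\mu}|\big]:\mu\in M,\ 0\leq s\leq t\leq T,\ t-s\leq h\big\}\to 0\quad\text{as $h\downarrow 0$.}
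\]
Given $\varepsilon\in(0,1)$, choose $n$ such that $K_{T}n^{-r}\leq\varepsilon$ and $\|\mu\|_{r}\leq n$ on $[0,T]$ for all $\mu\in M$. Then choose $h$ with $P(\sup_{s\leq T}\int_{s}^{s+h}\kappa_{u}^{(n)}\,du\geq\varepsilon^{2})\leq\varepsilon$. For $X=X^{\xi,\mu}$ let $\tau$ be the first time $u\geq s$ at which $|X_{u}|\geq n$ or $\int_{s}^{u}\kappa_{v}^{(n)}\,dv\geq\varepsilon^{2}$. Then $P(\tau\leq t)\leq 2\varepsilon$ and $E[|X_{t\wedge\tau}-X_{s}|]\leq\varepsilon^{2}+\varepsilon$. So $w_{T}(h)\leq 6\varepsilon$.

Let $\mathscr{E}$ be the space of finite signed measures on $\R^{m}$ with the norm $\|\nu\|:=\sup\int f\,d\nu$, where $f$ ranges over the $1$-Lipschitz functions bounded by $1$. On laws this norm metrises weak convergence. Since $\varphi$ is unbounded, the set $Q_{T}$ of laws with $\int|x|^{p}e^{c_{T}\varphi(|x|)}\nu(dx)\leq K_{T}$ is $\vartheta_{p}$-compact. Hence $\|\cdot\|$ and $\vartheta_{p}$ are uniformly equivalent on $Q_{T}$. Define
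\[
\mathscr{K}:=\big\{\mu\in M:\mu(t)\in Q_{T}\text{ and }\|\mu(t)-\mu(s)\|\leq w_{T}(|t-s|)\text{ for all $T\in\N$, $s,t\leq T$}\big\}.
\]
This set is convex and contains $\Psi(M)\neq\emptyset$. By the lower semicontinuity of moments and the Arzel\`a-Ascoli theorem, it is compact in the metrisable locally convex space $C(\R_{+},\mathscr{E})$.

If $\nu_{j}\to\nu$ in $\mathscr{K}$, then Proposition~\ref{pr:comparison} gives
\[
\limsup_{j\uparrow\infty}\sup_{t\leq T}\vartheta_{p}\big(\Psi(\nu_{j})(t),\Psi(\nu)(t)\big)\leq Ce^{-\frac{c_{T}}{p}\varphi(R)}\quad\text{for every $R\geq 1$.}
\]
So $\Psi$ is continuous on $\mathscr{K}$, and the Schauder-Tychonoff theorem yields a fixed point $\mu$. Then $X^{\xi}:=X^{\xi,\mu}$ is the required solution. For deterministic coefficients $\kappa^{(n)}$ may be taken deterministic. Krylov's theorem then also applies in the augmented filtration of $\xi$ and $W$, and uniqueness for~\eqref{eq:SDE} shows that $X^{\xi}$ is strong.

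(ii) By Lemma~\ref{le:growth}, any solution with initial value $\xi$ and locally bounded $p$-th moments satisfies~\eqref{eq:growth} and has tails of order $\varphi$. So Corollary~\ref{co:uniqueness} gives uniqueness. The bounds of that lemma hold uniformly for the $X^{\xi_{j}}$. By Proposition~\ref{pr:comparison}, Lemma~\ref{le:Gronwall} thus applies to
\[
\theta_{j}(t):=\sup_{i\geq j}\sup_{s\leq t}\|X_{s}^{\xi_{i}}-X_{s}^{\xi}\|_{p}\quad\text{and}\quad\varepsilon_{j}(R):=2Re^{L(R)\int_{0}^{T}\eta(s)\,ds}\sup_{i\geq j}\|\xi_{i}-\xi\|_{p}.
\]

(iii) Choose $A\geq 1+2\|\xi\|_{r}^{2}$ with $1+\|\mu_{0}\|_{r}^{2}\leq Ae^{6\Upsilon}$ on $[0,T]$. By Lemma~\ref{le:growth}, all $\mu_{j}$ obey the same bound, and all $X^{\xi,\mu_{j}}$ satisfy~\eqref{eq:tails} with common constants. Proposition~\ref{pr:comparison} gives
\begin{equation}\label{eq:Picard}
\Delta_{j+1}(t)\leq CG_{R}\Delta_{j}(t)+Ce^{-\frac{c}{p}\varphi(R)}\quad\text{for $j\geq 0$, $t\leq T$ and $R\geq 1$.}
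\end{equation}
Now apply Lemma~\ref{le:Gronwall} to $\theta_{j}:=\sup_{i\geq j}\Delta_{i}$.

(iv) After multiplying $\eta$ by a constant, we may assume that $L=1$ in the bounded case and $L(R)=1+\log R$ otherwise. We change time as in Lemma~\ref{le:Gronwall}, so that $\eta=1$. If $L=1$, then letting $R\uparrow\infty$ in~\eqref{eq:Picard} gives $\Delta_{j+1}(t)^{2}\leq C\int_{0}^{t}\Delta_{j}(s)^{2}\,ds$, and the claim follows by iteration.

In the other case the last term in~\eqref{eq:Picard} is at most $CR^{-\varepsilon}$ for some $\varepsilon>0$. Let $0\leq u\leq t\leq T$ with $t-u\leq\delta/2$, and split the integral in~\eqref{eq:G} at $u$. As $\rho^{-2\delta}L(\rho)e^{\delta L(\rho)}$ is bounded, we get
\[
\Delta_{j+1}(t)^{2}\leq C\bigg(R^{2T}\Delta_{j}(u)^{2}+R^{-2\varepsilon}+\int_{u}^{t}\Delta_{j}(s)^{2}\,ds\bigg).
\]
Let $D$ bound all $\Delta_{j}$ and take $R=(D/\Delta_{j}(u))^{1/(T+\varepsilon)}$, or let $R\uparrow\infty$ if $\Delta_{j}(u)=0$. The first two terms are then at most $C\Delta_{j}(u)^{2\beta}$ with $\beta:=\varepsilon/(T+\varepsilon)$. Iteration yields
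\[
\Delta_{j}(t)^{2}\leq\frac{C^{j}}{j!}+\sum_{i=0}^{j-1}\frac{C^{i+1}}{i!}\Delta_{j-1-i}(u)^{2\beta}\quad\text{for $j\in\N$.}
\]
Suppose that $\Delta_{j}(u)\leq C^{j+1}(j!)^{-\gamma}$ for all $j\geq 0$ and some $\gamma\in(0,1/2]$. Since $i!\,(j-1-i)!\geq 4^{-j}j!$, the same bound holds at $t$ with exponent $\beta\gamma$ and a larger $C$. The supposition is true for $u=0$, and finitely many steps reach $T$.
\end{proof}

\subsection{Proofs for necessity and the thresholds}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
We place groups of particles at unstable equilibria, so that the motion of each group sets off the next one closer to the origin.

\emph{Step 1: the radii.} Let the series in~\eqref{eq:test} converge for $(R_{n})$. Then $\sum_{n}1/L(R_{n})<\infty$. Round each $R_{n}$ up to the next number in $\{4,4^{2},\dots\}$. As $L$ is increasing and $\varphi$ is doubling, the series still converges. Deleting repetitions only removes terms from it. We may thus assume that $R_{1}\geq 4$ and $R_{n+1}\geq 4R_{n}$.

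Put $L_{n}:=L(R_{n})$. From $n\leq\log R_{n}$ and $\log L_{n}\leq n+e^{-n}L_{n}$ we get
\begin{equation}\label{eq:summable}
\sum_{n=1}^{\infty}\frac{n+\log L_{n}+\log R_{n}+\varphi(4R_{n+1})}{L_{n}}<\infty.
\end{equation}
Let $\pi_{n}:=c_{0}2^{-n}R_{n}^{-p}e^{-\varphi(4R_{n})}$, with $c_{0}$ chosen so that $\sum_{n}\pi_{n}=1$, and define
\[
\varepsilon_{n}:=1\wedge\big(\pi_{n}^{1/p}R_{n}\big),\qquad h_{n}:=\frac{1}{L_{n}}\log\Big(1+\frac{L_{n}R_{n}}{\varepsilon_{n+1}}\Big),\qquad t_{n}:=\sum_{k=n}^{\infty}h_{k}.
\]
By~\eqref{eq:summable}, the numbers $t_{n}$ are finite and decrease to zero.

\emph{Step 2: the equation.} Let $e_{1}$ be the first unit vector, and let $\xi$ be $\F_{0}$-measurable and equal to $3R_{n}e_{1}$ with probability $\pi_{n}$. Set
\[
g(z):=\sum_{n=1}^{\infty}L_{n}\big(R_{n}-|z-2R_{n}|\big)^{+},\qquad b(x,\mu):=-\Big(g(x_{1})+(1\wedge x_{1}^{+})\big(1\wedge\vartheta_{p}(\mu,P_{\xi})\big)\Big)e_{1}.
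\]
The summands of $g$ have the disjoint supports $[R_{n},3R_{n}]$, so $g$ is $L(R)$-Lipschitz on $[-R,R]$. This gives~\eqref{eq:local Lipschitz}, and clearly $x'b\leq 0$. Hence~\eqref{C1},~\eqref{D1} and~\eqref{D2} hold.

For a smooth probability density $\chi$ supported in $(0,1)$ let $U(x):=\int\varphi((|x|+v)\vee 2)\chi(v)\,dv$. This function is smooth, radial and increasing in $|x|$, and $\varphi(|x|)\leq U(x)\leq\varphi(|x|+2)$. Thus $b'\nabla U\leq 0$, so that~\eqref{D3} holds, and $[\xi]<\infty$ by the choice of $\pi_{n}$. Since $g(3R_{n})=0$, the constant process $\xi$ is a solution.

\emph{Step 3: a second solution.} For measurable $f:\R_{+}\to[0,1]$ let $z_{n}^{f}$ solve
\[
\dot{z}=-g(z)-(1\wedge z^{+})f,\qquad z(0)=3R_{n}.
\]
This function is decreasing and stays in $[0,3R_{n}]$. By the comparison principle for scalar ODEs, it increases with $n$ and decreases with $f$. By Gronwall's inequality, it is continuous under pointwise convergence of $f$.

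Let $X^{f}:=z_{n}^{f}e_{1}$ on $\{\xi=3R_{n}e_{1}\}$. Monotone couplings on a line are optimal, so
\[
\Gamma f(t):=1\wedge\vartheta_{p}\big(P_{X_{t}^{f}},P_{\xi}\big)=1\wedge\bigg(\sum_{n=1}^{\infty}\pi_{n}\big(3R_{n}-z_{n}^{f}(t)\big)^{p}\bigg)^{\frac{1}{p}}.
\]
Thus $\Gamma$ preserves order and commutes with increasing limits. Moreover, $X^{f}$ solves~\eqref{eq:MV} if $\Gamma f=f$.

Let $f_{0}:=\sup_{n}\varepsilon_{n}\one_{[t_{n},\infty)}$ and $D_{n}:=3R_{n}-z_{n}^{f_{0}}$. After time $t_{n+1}$ we have $\dot{D}_{n}\geq L_{n}D_{n}+\varepsilon_{n+1}$ as long as $D_{n}\leq R_{n}$. If $D_{n}(t_{n})<R_{n}$ held, then we would obtain the contradiction
\[
D_{n}(t_{n})\geq\frac{\varepsilon_{n+1}}{L_{n}}\big(e^{L_{n}h_{n}}-1\big)=R_{n}.
\]
So $D_{n}\geq R_{n}$, and hence $\Gamma f_{0}\geq\varepsilon_{n}$, on $[t_{n},\infty)$. This means that $\Gamma f_{0}\geq f_{0}$. The iterates $\Gamma^{j}f_{0}$ therefore increase to a fixed point $f\geq f_{0}$, which is positive on $(0,\infty)$. The process $X^{f}$ is a strong solution with $|X^{f}|\leq|\xi|$, and its law differs from $P_{\xi}$ at every positive time.
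\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:thresholds}]
In each case we choose $\varphi$ such that~\eqref{D3} holds and $[\xi]<\infty$. Lemma~\ref{le:test} then gives~\eqref{C2}, and Theorem~\ref{th:main} applies.

(a) Choose $R_{n}\geq 1$ with $R_{n+1}\geq 2R_{n}$ and $E[|\xi|^{p}\one_{\{|\xi|\geq R_{n}\}}]\leq e^{-2n}$. Let $\varphi$ interpolate $\varphi(0)=0$ and $\varphi(R_{n})=n$ linearly. Then $\varphi(2R)-\varphi(R)\leq 2$ and $[\xi]<\infty$.

(b) Take $\varphi(R)=(s-p)\log(1+R)$.

(c) Take $\varphi(R)=\varepsilon R^{\alpha}/2$ and $U(x)=\varepsilon(1+|x|^{2})^{\alpha/2}/2$. Then $\nabla U=\alpha Ux/(1+|x|^{2})$ and $D^{2}U\leq\alpha U(1+|x|^{2})^{-1}\mathrm{Id}$. So case~(b) of~\eqref{D3} holds with $\upsilon_{n}=\alpha(1+n^{2})\upsilon+\varepsilon\alpha^{2}\chi_{n}$.

Conversely, let $L$ violate the respective condition. By Lemma~\ref{le:test}, the test~\eqref{eq:test} fails for some doubling $\varphi$ in case~(a), for $\varphi(R)=(s-p)\log(1+R)$ in case~(b) and for $\varphi(R)=\varepsilon R^{\alpha}$ in case~(c). Theorem~\ref{th:sharp} provides the equation, and $[\xi]<\infty$ gives the required moment.
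\end{proof}

\end{document}
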